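# Sharp global rates for EM in over-specified Gaussian mixtures with any number of components

Claude

*Autonomous unpublished manuscript*

**Abstract.** We fit a $k$-component Gaussian location mixture to $n$ samples from a single Gaussian in $\mathbb R^d$, using the standard EM algorithm with all weights and means free. We prove that, from every initialization, the squared Wasserstein error after $t$ iterations is $O(k/t+k\sqrt{d/n})$, provided $n/d$ exceeds a fixed power of $k$. There are no logarithmic factors, and both terms are attained. For population EM we prove the bound $6\min(k-1,d)/(t+3)$. This sharpens the main theorem of Dwivedi, Ho, Khamaru, Wainwright, Jordan and Yu, and extends it from two symmetric components to the unconstrained model that they studied by simulation.

## 1. Introduction

Let $X_1,\dots,X_n$ be i.i.d. $N(\mu,I_d)$; a known variance can be scaled to one. We fit $P_G=\sum_{j=1}^k w_jN(\theta_j,I_d)$, where $G=\sum_jw_j\delta_{\theta_j}$, $k\ge2$, all $w_j>0$, and atoms may coincide. Write $\nu g=\int g\,d\nu$. One EM step $G\mapsto G'$ on a data law $\nu$ is
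$$
\psi_j(x)=\frac{w_je^{-|x-\theta_j|^2/2}}{\sum_iw_ie^{-|x-\theta_i|^2/2}},\qquad w_j'=\nu\psi_j,\qquad \theta_j'=\frac{\nu(x\psi_j)}{w_j'}. \tag{1}
$$
*Sample EM* uses the empirical law and *population EM* uses $N(\mu,I_d)$. The iterates are $G_0,G_1,\dots$. The parameter error is $W_2^2(G,\delta_\mu)=\sum_jw_j|\theta_j-\mu|^2$.

### Previous results

- Dwivedi et al. [1, Theorem 3] treat the constrained fit $\frac12N(\theta,I)+\frac12N(-\theta,I)$ with $\mu=0$. For fixed $\alpha\in(0,1/4)$ they obtain error $(d/n)^{1/4-\alpha}$ after order $(n/d)^{1/2-2\alpha}\log(n/d)$ iterations. For free weights and means, and for more components, they observe the rate $n^{-1/4}$ numerically and leave the proof open [1, Section 5.3].
- Wu and Zhou [2] obtain, for the same constrained fit, error $(d/n)^{1/4}$ up to a power of $\log n$ in $O(\sqrt n)$ iterations. They remove the logarithm from the error when $d=1$, and they also allow a symmetric two-component truth.
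- Xu, Fazel and Du [3] allow any $k$, for population *gradient* EM with fixed weights. Their Kullback–Leibler (KL) bound is $O(t^{-1/2})$, with a constant exponential in $\sum_j|\theta_{j,0}-\mu|^2$. They show that this algorithm can stall for an exponentially long time.
- Zhou, Xu, Fazel and Du [4] study randomly initialized gradient EM in which the weights are nearly optimized at every step. They allow a single Gaussian or a well-separated mixture as the truth. They obtain population KL error $O(t^{-2})$ and finite-sample KL error $\tilde O(n^{-1/2})$, up to polynomial factors in $d$ and $k$.

Faster convergence is known for certain constrained fits with fixed unequal weights [1, 5], and locally for a different algorithm [6]. To our knowledge, no global rate was known for the unconstrained algorithm (1) with general $k$.

### New results

All constants are absolute.

**Theorem 1 (population EM).** Let $r=\min(k-1,d)$. For every initialization and every $t\ge1$,
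$$
W_2^2(G_t,\delta_\mu)\le\frac{6r}{t+3},\qquad \mathrm{KL}\big(N(\mu,I)\,\|\,P_{G_t}\big)\le\frac{9r}{(t+3)^2}.
$$

For $\delta\in(0,1)$ put
$$
\varepsilon=\sqrt{\frac{d+\log(1/\delta)}{n}},\qquad \ell=\log(1/\varepsilon).
$$

**Theorem 2 (sample EM; main theorem).** There are constants $c,C,A>0$ with the following property. If $k\varepsilon^2\le c$, then with probability at least $1-\delta$ the following hold simultaneously for all initializations and all $t\ge1$.

(a) $\mathrm{KL}(N(\mu,I)\|P_{G_t})\le Ck(t^{-2}+\varepsilon^2\ell^2)$ and $W_2^2(G_t,\delta_\mu)\le Ck(t^{-1}+\varepsilon\ell)$.

(b) If also $k^A\varepsilon^2\le1$, then
$$
W_2^2(G_t,\delta_\mu)\le Ck\left(\frac1t+\varepsilon\right).
$$

For fixed $k$, EM therefore reaches $W_2$ error $O((d/n)^{1/4})$ in $\sqrt{n/d}$ iterations. The initialization may depend on the data, and no bounds on its weights or means are needed. If the condition in (b) fails, then $\ell\le\frac A2\log k$, so (a) loses only a factor of order $\log k$.

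**Theorem 3 (sharpness).**

(a) For all $k,d$ there is an initialization of population EM with $W_2^2(G_t,\delta_\mu)\ge r/(4r+12t)$ and KL error at least $cr/(r+t)^2$ for all $t$.

(b) Suppose $d\ge C$, $k\le d/4$ and $n\ge k^Cd$. With probability at least $0.9$, there is an initialization of sample EM such that
$$
W_2^2(G_t,\delta_\mu)\ge ck\sqrt{d/n}\qquad\text{for all }\ t\le\frac{c\,n}{k^2d\log^2(n/d)} .
$$

The window in (b) is far longer than $\sqrt{n/d}$, so the statistical term in Theorem 2(b) is needed, including its factor $k$.

**Corollary 4 (the model of [1]).** Let $\mu=0$ and $\theta_{t+1}=\frac1n\sum_iX_i\tanh(\theta_t\cdot X_i)$. If $\varepsilon\le c$, then with probability at least $1-\delta$ we have $|\theta_t|\le C(t^{-1/2}+\varepsilon^{1/2})$ for all $\theta_0$ and all $t\ge1$.

**Corollary 5 (misspecification).** If the data are i.i.d. from any law $P_*$, Theorem 2 holds with
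$$\varepsilon^2=\frac{d+2\log(1/\delta)}{n}+\chi^2\big(P_*\,\|\,N(\mu,I)\big).$$

Corollary 5 covers mixtures with weak signal. We do not treat the strong-signal truths of [2, 4]. We have not optimized $A$ or the factor $\ell^2$.

**Method.** We apply the Gaussian log-Sobolev inequality to the responsibilities $\psi_j$. This gives a global inequality between the loss and its one-step decrease, from which Theorems 1 and 2(a) follow. To remove the logarithm we then follow each atom separately: to leading order, every other atom can only decrease its contribution to the error.

The free-energy view of EM is classical [7], and identity (6) below appears in [3]. Caprio and Johansen [8] use a different, model-level log-Sobolev condition to prove geometric convergence of EM.

## 2. Preliminaries

EM is translation equivariant, so we take $\mu=0$. Let $\gamma=N(0,I_d)$. The symbols $\lesssim$ and $O(\cdot)$ hide absolute constants. We use the Hellinger distance $d_H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$, which satisfies $d_H^2\le \mathrm{KL}$.

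For a mixing measure $G$ define
$$
s_j=|\theta_j|^2,\quad v_j=w_js_j,\quad V=\sum_jv_j,\quad \Sigma=\sum_jw_j\theta_j\theta_j^\top,
$$
$$
y_j(x)=\theta_j\cdot x-\tfrac12s_j,\quad L=\frac{dP_G}{d\gamma}=\sum_jw_je^{y_j},\quad f=\log L .
$$
Then $\psi_j=w_je^{y_j}/L$. Put $F_\nu(G)=-\nu f$ and $F=F_\gamma=\mathrm{KL}(\gamma\|P_G)$. Primes refer to $G'$, and a subscript $t$ refers to $G_t$.

The mean of $G'$ equals the mean of $\nu$. If $G$ has mean zero, Jensen's inequality gives
$$
f\ge-V/2,\qquad F\le V/2. \tag{2}
$$

For one EM step on $\nu$, set
$$
K=\mathrm{KL}(w'\|w),\quad Q=\sum_jw_j'|\theta_j'-\theta_j|^2,\quad \mathcal I=\sum_j\nu\Big[\psi_j\log\frac{\psi_j}{w_j'}\Big],\quad H=\mathcal I-\frac{V'}2 .
$$
Then
$$
F_\nu(G')\le H=F_\nu(G)-K-Q/2. \tag{3}
$$
For the equality, integrate $-f=\sum_j\psi_j(\log\psi_j-\log w_j-y_j)$. For the inequality, integrate Jensen's bound $f'\ge\sum_j\psi_j(y_j'-\log(\psi_j/w_j'))$.

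If the atoms lie in a linear subspace of dimension $p$, then
$$
V^2\le2\,d_H^2(P_G,\gamma)\Big(4p+4V+\sum_jw_js_j^2\Big). \tag{4}
$$
Indeed, let $\Pi$ be the projection on that subspace and $T(x)=|\Pi x|^2-p$. Then $(P_G-\gamma)T=V$, $\gamma T^2=2p$ and $P_GT^2=2p+4V+\sum_jw_js_j^2$. Now apply Cauchy–Schwarz.

## 3. Population EM

In this section $\nu=\gamma$. Define
$$
m=\nabla f=\sum_j\psi_j\theta_j,\qquad J=\gamma|m|^2,\qquad g_G(x)=\sum_j\psi_j(x)\,(s_j-\theta_j\cdot x). \tag{5}
$$
Since $\nabla\psi_j=\psi_j(\theta_j-m)$, Gaussian integration by parts gives $w_j'(\theta_j-\theta_j')=\gamma(\psi_jm)$. Hence
$$
\gamma g_G=\sum_jw_j'\,\theta_j\cdot(\theta_j-\theta_j')=J. \tag{6}
$$

**Lemma 6.** For every $G$ we have $V'\le r$ and
$$
\frac{V'^2}{4r}\le H\le\frac12\sqrt{V'Q},\qquad F(G)\le\frac J2+K .
$$

*Proof.* The Gaussian log-Sobolev inequality [9] states that $\gamma[\psi\log(\psi/\gamma\psi)]\le\frac12\gamma[|\nabla\psi|^2/\psi]$ for smooth positive $\psi$. Apply it to each $\psi_j$ and use (6):
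$$
2\mathcal I\le\gamma\sum_j\psi_j|\theta_j-m|^2=\sum_jw_j's_j-J=\sum_jw_j'\,\theta_j\cdot\theta_j' .
$$
Thus
$$
2H\le\sum_jw_j'\,\theta_j'\cdot(\theta_j-\theta_j')=J-Q .
$$
Cauchy–Schwarz gives $2H\le\sqrt{V'Q}$, and (3) gives $F\le J/2+K$.

Next draw $X\sim\gamma$, and a label $Z$ with conditional law $(\psi_j(X))_j$. Then $\mathcal I$ is the mutual information of $X$ and $Z$, and $\theta'_Z=E[X\mid Z]$. The residual $X-\theta_Z'$ has a density and has covariance $I-\Sigma'$, so $\Sigma'\prec I$. Conditioning reduces entropy, and Gaussians maximize entropy for a given covariance. Therefore
$$
\mathcal I\ge-\tfrac12\log\det(I-\Sigma')\ge\tfrac12V'+\tfrac14\|\Sigma'\|_F^2 .
$$
Since $G'$ has mean zero, $\Sigma'$ has rank at most $r$. So $V'\le r$ and $\|\Sigma'\|_F^2\ge V'^2/r$. ∎

**Proof of Theorem 1.** Lemma 6 gives $H^2\le\frac12\sqrt{rH}\,Q$, that is, $Q/2\ge H^{3/2}/\sqrt r$. Let $H_t$ belong to the step $G_t\to G_{t+1}$, and put $x_t=\sqrt{H_t/r}$. By (3),
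$$
x_t^2(1+x_t)\le F_t/r\le x_{t-1}^2 .
$$
We have $V_1\le r$, and $F_1\le r/2$ by (2). This proves the case $t=1$ and shows $x_1\le3/5$. For $t\ge2$ with $x_t>0$,
$$
\frac1{x_t}-\frac1{x_{t-1}}\ge\frac{1-(1+x_t)^{-1/2}}{x_t}=\frac1{1+x_t+\sqrt{1+x_t}}\ge\frac13 .
$$
So $x_t\le3/(t+4)$ for $t\ge1$. Finally, $V_{t+1}\le2rx_t$ and $F_{t+1}\le rx_t^2$. ∎

## 4. The good event

From now on $P_n$ is the empirical law of the $X_i$, and $\nu$ is the empirical law of the $X_i-\bar X$. We run EM on $\nu$, so $G_t$ has mean zero for $t\ge1$. The squared error of the original iterate is $V_t+|\bar X|^2$. Put
$$
\kappa=k\varepsilon^2\ell,\qquad \eta=k\varepsilon^2\ell^2 .
$$
Since $k\varepsilon^2\le c$, the number $\varepsilon$ is small and $\log k\le2\ell$.

A **test family with bound $M$** is a set of functions $x\mapsto\Phi(\alpha;\xi_1\cdot x,\dots,\xi_p\cdot x)$ such that:

- $\Phi$ is deterministic and $\varepsilon^{-C}$-Lipschitz, with $|\Phi|\le M$ and $M\ge\varepsilon^C$;
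- $p=O(k)$, and $\alpha$ ranges over a box in $\mathbb R^{O(k)}$;
- $\alpha$ and all $\xi_i\in\mathbb R^d$ have norm at most $\varepsilon^{-C}$.

We will use $O(k)$ such families, none of which depends on the data.

**Lemma 7.** With probability at least $1-\delta$, the following hold for all unit vectors $u$.

(E0) $|\bar X|\lesssim\varepsilon$, and $S=\nu(xx^\top)$ satisfies $\|S-I\|_{\rm op}\lesssim\varepsilon$.

(E1) For every $\psi:\mathbb R^d\to[0,1]$, with $w=\nu\psi$,
$$\nu[\psi\,(u\cdot x)^2]\le C_0\big(\varepsilon^2+w\log(e/w)\big),$$
where $C_0\ge1$ is a constant.

(E2) $|(\nu-\gamma)\{u\cdot x>z\}|\lesssim\varepsilon e^{-z^2/5}+\varepsilon^{8/5}$ for all $z\in\mathbb R$.

(E3) Every member $g$ of each test family satisfies $|\nu g-\gamma g|\lesssim\sqrt{\kappa\,\gamma g^2}+M\kappa$.

*Proof.* We allow each part failure probability $\delta/4$. Part (E0) is standard Gaussian concentration.

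(E1) A $p\times d$ standard Gaussian matrix has norm at most $\sqrt p+\sqrt d+\tau$ with probability at least $1-e^{-\tau^2/2}$. Take $\tau^2=C(n\varepsilon^2+p\log(en/p))$, and a union bound over all $p$ and all sets of $p$ observations. This proves the claim for $P_n$ and indicator functions $\psi$. General $\psi$ follow from $\psi=\int_0^11\{\psi>\tau\}d\tau$ and concavity of $w\log(e/w)$. By (E0), centering only changes the constant.

(E2) We use the following theorem of Li, Long and Srinivasan [10]. Consider a class of sets of VC dimension $D$, and let $\alpha,p,\delta'\in(0,1/2]$. If $n\ge C(D\log(1/p)+\log(1/\delta'))/(\alpha^2p)$, then with probability at least $1-\delta'$ every set $U$ in the class satisfies
$$|P_nU-\gamma U|\le\alpha(P_nU+\gamma U+p).$$

Apply it to halfspaces, with $p=2^{-i}$, $\delta'=2^{-i}\delta/4$ and $\alpha=C\varepsilon\sqrt{i2^i}$, for all $i\ge1$ with $2^{-i}\ge\varepsilon^{3/2}$. If $\gamma U\le2^{-i}$, the deviation is at most $6\alpha2^{-i}\lesssim\varepsilon2^{-2i/5}$. So whenever $\gamma U\le1/2$,
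$$|P_nU-\gamma U|\lesssim\varepsilon(\gamma U)^{2/5}+\varepsilon^{8/5}.$$
Taking complements and using the Gaussian tail bound proves (E2) for $P_n$. Centering shifts $z$ by $O(\varepsilon)$, which preserves the bound.

(E3) Add a translation parameter: $g_a(x)=g(x-a)$ with $|a|\le C\varepsilon$. Take a net of mesh $\varepsilon^{C'}$ for $(\alpha,\xi_1,\dots,\xi_p,a)$. Its log-cardinality is $O(kd\ell)$. Bernstein's inequality and a union bound give
$$|P_ng_a-\gamma g_a|\lesssim\sqrt{\kappa\,\gamma g_a^2}+M\kappa$$
on the net. By (E0), for large $C'$ the discretization error is at most $M\varepsilon^2$ in both $L^2(P_n)$ and $L^2(\gamma)$. So the bound holds for all parameters.

For any $\phi\in L^2(\gamma)$, Cauchy–Schwarz gives
$$
|\gamma\phi(\cdot-a)-\gamma\phi|\le(e^{|a|^2}-1)^{1/2}(\gamma\phi^2)^{1/2}\lesssim\varepsilon(\gamma\phi^2)^{1/2}. \tag{7}
$$
Apply (7) to $g$ and to $g^2$; the latter gives $\gamma g_a^2\lesssim\gamma g^2+M^2\varepsilon^2$. Now take $a=\bar X$. ∎

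We work on this event from now on. We will use the following extension of (E3):

> (E3′) If $\tilde g$ belongs to a test family with bound $M$ and $(\nu+\gamma)|g-\tilde g|\lesssim M\kappa$, then $g$ also satisfies the bound in (E3).

It follows from the pointwise inequality $\tilde g^2\le g^2+2M|g-\tilde g|$.

### Admissible measures

Call $G$ **admissible** if it has mean zero and
$$v_j\le C_0\big(\varepsilon^2+w_j\log(e/w_j)\big)\quad\text{for all }j.$$
By (E1) and Cauchy–Schwarz, every $G_t$ with $t\ge1$ is admissible. An admissible $G$ satisfies
$$
V\lesssim\log k;\qquad v_j\lesssim\varepsilon^2\ell\ \text{ if }w_j<\varepsilon^2;\qquad s_j\lesssim\log(e/w_j)\ \text{ if }w_j\ge\varepsilon^2. \tag{8}
$$

Move the atoms with $w_j<\varepsilon^2$ to the origin. This changes $V$ by $O(k\varepsilon^2\ell)$, and moves $P_G$ by at most $\sqrt{2k}\,\varepsilon$ in Hellinger distance. Afterwards every atom has $w_js_j+w_js_j^2\lesssim1$. So (4) gives, for every admissible $G$,
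$$
V\lesssim\sqrt{kF}+k\varepsilon. \tag{9}
$$

Fix $R^2=C_1\ell$, with a constant $C_1\ge\max(20,8C_0)$. Take $C_1$ so large that admissible measures have $V\le R^2$, and $s_j\le R^2$ whenever $w_j\ge\varepsilon^2$. Then for all unit $u$,
$$
(\nu+\gamma)\big[(u\cdot x)^2;\ |u\cdot x|\ge R\big]\lesssim\varepsilon^2. \tag{10}
$$
For $\gamma$ this is clear. For $\nu$, apply (E1) to the indicator of the event, whose mass we call $w$. If $w<\varepsilon^3$, then $w\log(e/w)\lesssim\varepsilon^2$. Otherwise $C_0w\log(e/w)\le wR^2/2$, which is at most half the left side of (E1) and can be absorbed.

### Comparing sample and population

**Lemma 8.** Let $G$ be admissible. Put $w_j'=\nu\psi_j$ and $\bar w_j=\gamma\psi_j$, and define $J$ and $g_G$ by (5). Then
$$
\text{(i) } |F_\nu-F|\le F/2+C\eta,\qquad\text{(ii) } J\le2\nu g_G+C\eta,\qquad\text{(iii) } d_H^2(w',\bar w)\lesssim\kappa .
$$

*Proof.* **Approximation by test families.** Write $\theta_j=|\theta_j|u_j$ with $|u_j|=1$. Put $\zeta(x)=\max_j|u_j\cdot x|$ and $\Omega=\{\zeta\ge R\}$. By (10),
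$$
(\nu+\gamma)[\zeta^2;\Omega]\lesssim k\varepsilon^2. \tag{11}
$$
Let $b_j=\log w_j-s_j/2$, and call atom $j$ *regular* if $b_j\ge-8R^2$. Regular atoms have $|\theta_j|\le4R$, and the heaviest atom is regular. Let $G^\flat$ be the normalized restriction of $G$ to its regular atoms.

Consider the three functions
$$f=\log\sum_je^{\theta_j\cdot x+b_j},\qquad g_G,\qquad \sum_ja_j\psi_j\quad(|a_j|\le1).$$
For each of them, define an approximant, marked with a tilde, by deleting the irregular atoms from all sums and clipping each remaining $\theta_j\cdot x$ to $[-4R^2,4R^2]$. For each number of regular atoms, the approximants lie in test families with parameters $(b_j,s_j,a_j)$. The bounds are $O(\ell)$, $O(\ell)$ and $1$, respectively. We claim that each of the three functions $g$ satisfies
$$
(\nu+\gamma)|g-\tilde g|\lesssim k\varepsilon^2. \tag{12}
$$

Off $\Omega$, no clipping occurs. An irregular atom then has $\theta_j\cdot x\le R\sqrt{2|b_j|}\le|b_j|/2$, so $\psi_j\le e^{V/2-|b_j|/2}$ by (2). Hence
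$$\sum_{j\text{ irregular}}\psi_j\,(s_j+R^2)\lesssim ke^{-R^2}\le\varepsilon^2,$$
and so $|g-\tilde g|\lesssim\varepsilon^2$ off $\Omega$.

On $\Omega$, all the functions involved are $O(\zeta^2)$. For $f$, use $-V/2\le f\le\max_jy_j\le\zeta^2/2$. For $g_G$, the atoms with $|\theta_j|\le4\zeta$ contribute $O(\zeta^2)$. The other atoms have $\psi_j\le w_je^{V/2-s_j/4}\le w_je^{-s_j/8}$ and contribute $O(1)$. Now (11) proves (12).

The same argument gives $\gamma|g_G-g_{G^\flat}|\lesssim k\varepsilon^2$. By (6), $J(G^\flat)\le J+Ck\varepsilon^2$.

**(i)** For $\tau\ge-V/2$ we have $\tau^2\le(2+V/2)(e^\tau-1-\tau)$. Also $F=\gamma(e^f-1-f)$. Hence
$$
\gamma f^2\lesssim\ell F. \tag{13}
$$
By (E3′), $|F_\nu-F|\lesssim\sqrt{\eta F}+\eta$, which gives (i).

**(ii)** In this paragraph $m$, $\psi_j$ and $J^\flat$ refer to $G^\flat$. With $\xi_j=\theta_j-m$, we have $\nabla m=\sum_j\psi_j\xi_j^{\otimes2}$ and $\nabla^2m=\sum_j\psi_j\xi_j^{\otimes3}$. Since $|\xi_j|\le8R$,
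$$
\|\nabla^2m\|_F^2=\sum_{i,j}\psi_i\psi_j(\xi_i\cdot\xi_j)^3\le64R^2\|\nabla m\|_F^2 .
$$
Let $c_i$ be the squared $L^2(\gamma)$ norm of the degree-$i$ Hermite component of $m$. The inequality $(\sum ic_i)^2\le\sum c_i\sum i^2c_i$ reads
$$
\big(\gamma\|\nabla m\|_F^2\big)^2\le J^\flat\big(\gamma\|\nabla m\|_F^2+\gamma\|\nabla^2m\|_F^2\big).
$$
Therefore $\gamma\|\nabla m\|_F^2\lesssim\ell J^\flat$. Now $g_{G^\flat}=(\operatorname{div}m-x\cdot m)+|m|^2$. Since $\nabla m$ is symmetric, Gaussian integration by parts gives
$$\gamma(\operatorname{div}m-x\cdot m)^2=J^\flat+\gamma\|\nabla m\|_F^2.$$
As $|m|\le4R$, we conclude that $\gamma g_{G^\flat}^2\lesssim\ell J^\flat$.

The approximant $\tilde g_G$ equals $g_{G^\flat}$ off $\Omega$, and $\gamma(\Omega)\lesssim k\varepsilon^2/\ell$. So $\gamma\tilde g_G^2\lesssim\ell(J+k\varepsilon^2)$. By (E3), (12) and (6), $|\nu g_G-J|\lesssim\sqrt{\eta J}+\eta$, which gives (ii).

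**(iii)** Take $a_j=(w_j'-\bar w_j)/(w_j'+\bar w_j)$ and $g=\sum_ja_j\psi_j$. Then
$$\Delta:=(\nu-\gamma)g=\sum_j\frac{(w_j'-\bar w_j)^2}{w_j'+\bar w_j},\qquad \gamma g^2\le\sum_ja_j^2\bar w_j\le\Delta.$$
By (E3′), $\Delta\lesssim\sqrt{\kappa\Delta}+\kappa$. Hence $d_H^2(w',\bar w)\le\Delta\lesssim\kappa$. ∎

## 5. Proof of Theorem 2(a)

For $t\ge1$ put $E_t=F_\nu(G_t)+C_2\eta$ and $D_t=K_t+Q_t/2$. By Lemma 8(i) and (3), for a suitable constant $C_2$,
$$
F_t/2+\eta\le E_t\lesssim F_t+\eta,\qquad E_t-E_{t+1}\ge D_t. \tag{14}
$$
Lemma 6, applied to a population step from $G_t$, gives
$$F_t\le J_t/2+\mathrm{KL}(\bar w\|w).$$
We bound both terms by the progress of the sample step.

By (2), $\bar w_j/w_j\le e^{V_t/2}$. Also $z\log z-z+1\lesssim(1+\log_+z)(\sqrt z-1)^2$ for $z\ge0$. With (8) and Lemma 8(iii), this gives
$$
\mathrm{KL}(\bar w\|w)\lesssim(\log k)\,d_H^2(\bar w,w)\lesssim(\log k)(\kappa+K_t).
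$$
Next,
$$\nu g_{G_t}=\sum_jw_j'\,\theta_j\cdot(\theta_j-\theta_j')\le Q_t+\sqrt{V_{t+1}Q_t},$$
and $V_{t+1}\lesssim\sqrt{kE_{t+1}}\le\sqrt{kE_t}$ by (9) and (14). Lemma 8(ii) now yields
$$
E_t\lesssim(\log k)D_t+(kE_t)^{1/4}D_t^{1/2}+\eta .
$$

Suppose $E_t\ge C_3\eta$, with $C_3$ a large constant. Then $E_t\lesssim F_t\lesssim\log k$ by (2), (8) and (14). Since $(\log k)^{3/2}\lesssim\sqrt k$,
$$
D_t\gtrsim\min\Big(\frac{E_t}{\log k},\frac{E_t^{3/2}}{\sqrt k}\Big)\gtrsim\frac{E_t^{3/2}}{\sqrt k}.
$$
So $E_{t+1}^{-1/2}-E_t^{-1/2}\ge D_t/(2E_t^{3/2})\gtrsim k^{-1/2}$ as long as $E_t\ge C_3\eta$. If $E_1\ge C_3\eta$, then also $E_1^{-1/2}\gtrsim k^{-1/2}$. Since $E_t$ is nonincreasing, we get for all $t\ge1$
$$
F_t\lesssim E_t\lesssim k/t^2+\eta,\qquad V_t\lesssim k/t+k\varepsilon\ell, \tag{15}
$$
where the second bound uses (9).

In the original coordinates, the squared Wasserstein error is $V_t+|\bar X|^2$. The KL error is $|\bar X|^2/2-\gamma f(\cdot-\bar X)$, which is $O(F_t+\varepsilon^2\ell)$ by (7) and (13). ∎

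## 6. Proof of Theorem 2(b)

Put $M=\varepsilon^{-1/10}$. We choose a small constant $\beta\le1/100$, and then a large $A$.

Finitely many quantities of the form $C\ell^Ce^{C\rho R}$ with $\rho^2\le\beta\ell$ occur below. Since $\rho R\le\sqrt{\beta C_1}\,\ell$, we can fix $\beta$ so that all of them are at most $M$ for small $\varepsilon$. The condition $k^A\varepsilon^2\le1$ gives $k\le\varepsilon^{-2/A}$ and $\varepsilon\le2^{-A/2}$. For large $A$, therefore, $k\le\varepsilon^{-\beta/8}$ and $\varepsilon$ is as small as we need. In particular, $M\eta\ell\le\varepsilon^{3/2}$.

Let $t_0=\lceil1/(\varepsilon\ell)\rceil$. For $t\le2t_0$, (15) already gives $V_t\lesssim k/t$. For $t\ge t_0$, (14) and (15) give
$$
F_t\lesssim\eta,\qquad V_t\lesssim k\varepsilon\ell,\qquad\sum_{t\ge t_0}D_t\lesssim\eta. \tag{16}
$$
In the next two lemmas $G=G_t$ with $t\ge t_0$. By (2), $L\ge1/2$. On that range $(L-1)^2/L\lesssim L-1-\log L$, so
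$$
\gamma\big[(L-1)^2/L\big]+\gamma\big[(1/L-1)^2\big]\lesssim\eta. \tag{17}
$$
Fix an atom $j$ and drop its index. Write $\theta=\rho u$ with $|u|=1$ and $\rho=\sqrt s$.

**Lemma 9 (distant atoms).** If $s\ge\beta\ell$, then $v\le\varepsilon$.

*Proof.* By (8), we may assume $w\ge\varepsilon^2$, and so $s\le R^2$. Let $U=\{u\cdot x\ge\rho\}$, so that $\gamma U\le e^{-s/2}$. Using $e^{y_i}\ge1+y_i$ for the other atoms gives
$$L-1\ge w(e^y-1-y)-V/2.$$
We have $\gamma[e^y;U]=1/2$ and $\gamma[1+y;U]\le(1+\rho)e^{-s/2}\le1/4$. Therefore
$$P_GU-\gamma U\ge w/4-Ve^{-s/2}.$$
On the other hand, $\sqrt{P_GU}\le\sqrt{\gamma U}+\sqrt F$. It follows that $w\lesssim\sqrt Fe^{-s/4}+F+Ve^{-s/2}$. By (16),
$$v\lesssim k\ell^2\varepsilon^{1+\beta/4}+\eta\ell,$$
so $v\le\varepsilon$ for small $\varepsilon$. ∎

**Lemma 10 (drift of one atom).** Let $q=w'|\theta'-\theta|^2$. There is a constant $C_4>1$ such that $v\ge C_4\varepsilon$ implies $v'\le v-v^2+q$.

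*Proof.* By Lemma 9, $s<\beta\ell$. Expanding the square gives the exact identity
$$
v'=2\nu(\psi y)+q. \tag{18}
$$
Write $z=u\cdot x$, so that $y=\rho z-s/2$. Let $h(z)=ye^y$, so that $\psi y=wh/L$. Let $\bar h$ be $h$ with its argument clipped to $[-2R,2R]$. Then $|\bar h|\le\rho M$. On $\{|z|>2R\}$ we have $|\psi y|\le z^2$. So (10) gives
$$
\nu(\psi y)=w\,\nu\bar h+w\,\nu\big[\bar h\,(1/L-1)\big]+O(\varepsilon^2+w\rho\varepsilon^{3/2}). \tag{19}
$$
For $Z\sim N(0,1)$, direct calculation and Cauchy–Schwarz give
$$
Eh(Z+a)=(s/2+\rho a)e^{\rho a},\qquad E|h-\bar h|(Z+a)\lesssim\rho Me^{-R^2/4}\le\rho\varepsilon^2\quad(|a|\le R). \tag{20}
$$

*The first term of (19).* Put $h_1=\bar h-\rho z$. Both $\nu$ and $\gamma$ have mean zero, so
$$
(\nu-\gamma)\bar h=\int h_1'(z)\,(\nu-\gamma)\{u\cdot x>z\}\,dz .
$$
For $|z|>2R$ we have $h_1'=-\rho$, and this range contributes $O(\rho\varepsilon^2)$ by (10). For $|z|<2R$,
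$$|h_1'|=\rho\,|(1+y)e^y-1|\le2s(|z|+\rho)(1+e^y).$$
Apply (E2), and note that $\max_z(\rho z-s/2-z^2/5)=3s/4$. Together with (20) at $a=0$, this gives
$$
\nu\bar h\le s/2+C\varepsilon s(1+\rho)e^{3s/4}+C\rho\varepsilon^{3/2}. \tag{21}
$$

*The second term of (19).* We have $1/L-1=\Lambda(f)$, where $\Lambda(\tau)=\min(e^{-\tau},2)-1$ is $2$-Lipschitz and bounded by $1$. The functions $(\bar h/\rho)\Lambda(\tilde f)$ lie in test families with bound $M$. Here $\rho$ is an extra parameter; note that $h/\rho=(z-\rho/2)e^y$ is smooth at $\rho=0$. By (12), (E3′) and (17),
$$\big|(\nu-\gamma)[\bar h(1/L-1)]\big|\lesssim\rho M\eta .$$
Now use $1/L-1=-(L-1)+(L-1)^2/L$ and (17) again:
$$
\nu\big[\bar h(1/L-1)\big]=-\gamma\big[\bar h(L-1)\big]+O(\rho\varepsilon^{3/2}). \tag{22}
$$

Let $a_i=u\cdot\theta_i$ and $\lambda=\rho(1+s/2)$. Since $\sum_iw_ia_i=0$,
$$
\gamma\big[\bar h(L-1)\big]=\sum_iw_i\big\{E\bar h(Z+a_i)-E\bar h(Z)-\lambda a_i\big\}.
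$$
Atoms with $|a_i|>R$ have $w_i<\varepsilon^2$, and hence $w_ia_i^2\lesssim\varepsilon^2\ell$ by (8). Together they contribute $O(\rho Mk\varepsilon^2\ell)$. For $|a_i|\le R$, (20) shows that the expression in braces equals
$$
\frac s2\big(e^{\rho a_i}-1-\rho a_i\big)+\rho a_i\big(e^{\rho a_i}-1\big)+O(\rho\varepsilon^2).
$$
Both main terms are nonnegative for every $a_i$. Keeping only the second term for $i=j$, where $a_j=\rho$, we obtain
$$
\gamma\big[\bar h(L-1)\big]\ge ws(e^s-1)-C\rho\varepsilon^{3/2}. \tag{23}
$$

*Conclusion.* Let $B=(e^s-1)/s\ge1$, and note that $(1+\rho)e^{3s/4}\lesssim B$. Since $v\ge\varepsilon$ and $w\rho\le\sqrt v$, we have $\varepsilon^2+w\rho\varepsilon^{3/2}\le2\varepsilon v$. Combining (18), (19) and (21)–(23) gives
$$
v'\le v-2Bv^2+CB\varepsilon v+q .
$$
This proves the lemma for $C_4\ge C$. ∎

Now suppose that $v<C_4\varepsilon$. Since $(\sqrt{w'}-\sqrt w)^2\le K\lesssim\eta$, we have $w'\le2w+C\eta$. If $w\ge\varepsilon^2$, then $s\le R^2$ and $v'\le2w's+2q\le4v+C\eta\ell$. If $w<\varepsilon^2$, then $w'\lesssim\eta$, and admissibility gives $v'\lesssim\eta\ell$. In both cases $v'\lesssim\varepsilon$.

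Thus every atom satisfies, for all $t\ge t_0$,
$$
v_{t+1}\le\max(v_t-v_t^2,\ C_5\varepsilon)+q_t,\qquad\sum_{t\ge t_0}q_t\le2\sum_{t\ge t_0}D_t\le\varepsilon .
$$
Put $\hat v_t=v_t-\sum_{t_0\le i<t}q_i$. Then $\hat v_{t+1}\le\max(\hat v_t-v_t^2,\,C_5\varepsilon)$ and $\hat v_t\le v_t$.

Suppose $\hat v_T>C_5\varepsilon$ for some $T>t_0$. Backward induction gives $0<\hat v_{t+1}\le\hat v_t-\hat v_t^2$ for $t_0\le t<T$. So $1/\hat v_t$ increases by at least one at each step, and $\hat v_T\le1/(T-t_0)$.

Hence $v_T\lesssim\varepsilon+1/T$ for all $T\ge2t_0$. Summing over the $k$ atoms and adding $|\bar X|^2$ completes the proof. ∎

## 7. Proofs of the corollaries

**Corollary 4.** The iteration is exactly (1), started from $\frac12\delta_{\theta_0}+\frac12\delta_{-\theta_0}$ and run on the empirical law $\nu^\circ$ of the $2n$ points $\pm X_i$.

The bounds on $V_t$ above used only that $\nu$ has mean zero and satisfies (E1)–(E3). The proof of Lemma 7 gives (E1)–(E3) for $P_n$ and for its reflection, without centering. These properties pass to the average $\nu^\circ$; for (E1), use concavity of $w\log(e/w)$. Also $\nu^\circ$ has mean zero. With $k=2$ we get $|\theta_t|^2=V_t\lesssim1/t+\varepsilon$. ∎

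**Corollary 5.** Write $\chi^2=\chi^2(P_*\|N(\mu,I))$. Apply Theorem 2 with $\delta'=\delta^2e^{-n\chi^2}$, which gives the stated $\varepsilon$. By Cauchy–Schwarz, the exceptional event has $P_*^{\otimes n}$-probability at most $((1+\chi^2)^n\delta')^{1/2}\le\delta$. ∎

## 8. Proof of Theorem 3

### Part (a)

Let $G_0$ be uniform on the $r+1$ vertices of a centered regular simplex, scaled so that $V_0=1/4$. If $k>r+1$, split one atom into coincident copies; this does not change the measures $G_t$.

By symmetry, one EM step keeps the weights and multiplies all atoms by a common factor. By (6), this factor is $1-J/V$. We have $s_j=V$ and $\|\Sigma\|_F^2=V^2/r$. For $V\le1/4$, (2) and the zero mean give
$$
J\le e^V\gamma|\nabla L|^2=e^V\sum_{i,j}w_iw_j\,(\theta_i\cdot\theta_j)\big(e^{\theta_i\cdot\theta_j}-1\big)\le e^{2V}\|\Sigma\|_F^2\le\frac{2V^2}r .
$$
So $V\ge V'\ge V(1-2V/r)^2$. Since $(1-x)^{-2}\le1+6x$ on $[0,1/2]$, we get $1/V'\le1/V+12/r$. Hence $V_t\ge r/(4r+12t)$. Finally, (4) gives $F_t\gtrsim V_t^2/r$. ∎

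### Part (b)

Take $\delta=1/100$, so that $\sqrt{d/n}\le\varepsilon\le2\sqrt{d/n}$ and $r=k-1$. For large $C$, the smallness conditions of Section 6 hold.

**An expansion for small atoms.** Suppose $G$ has mean zero, all $w_j\ge1/(4k)$, and all $|\theta_j|\le\rho:=\varepsilon^{2/5}$. We claim that
$$
\big|F_\nu(G)-F(G)+\tfrac12\operatorname{tr}\big(\Sigma(S-I)\big)\big|\le\varepsilon^{2.1}. \tag{24}
$$
The left side is $|(\nu-\gamma)g|$ for $g=f+V/2-\frac12x^\top\Sigma x$. Define $\zeta$ and $\Omega$ as in Lemma 8.

Off $\Omega$, Taylor expansion of $\log\sum_jw_je^{y_j}$ gives $|g|\le M':=C\rho^3R^3$. On $\Omega$, Hoeffding's lemma gives $0\le f+V/2\lesssim\rho^2\zeta^2$, so $|g|\lesssim\rho^2\zeta^2$.

Clip each $\theta_j\cdot x$ to $[-\rho R,\rho R]$, and clip the output to $[-M',M']$. The result belongs to a test family with bound $M'$ and agrees with $g$ off $\Omega$. By (E3) and (11),
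$$|(\nu-\gamma)g|\lesssim M'\sqrt\kappa+\rho^2k\varepsilon^2\lesssim\sqrt k\,\ell^2\varepsilon^{2.2}+k\varepsilon^{2.8}.$$
This proves (24).

**The initialization.** Bai and Yin [11] proved that, as $d\to\infty$ and $d/n\to0$, the spectral distribution of $\sqrt{n/d}\,(P_n(xx^\top)-I)$ converges to the semicircle law on $[-2,2]$. That law gives mass more than $1/3$ to $(1/2,2]$. The matrix $S$ differs from $P_n(xx^\top)$ by rank one. So, if $d$ and $n/d$ exceed a constant, then with probability at least $0.99$ the matrix $S$ has at least $d/4$ eigenvalues above $1+\varepsilon/4$.

Let $\Pi$ project on the top $r$ eigenvectors of $S$. Let $G_0$ be uniform on a centered regular simplex with $\Sigma_0=(\varepsilon/32)\Pi$. Using $-\log L\le1/L-1$ and $L\ge1/2$,
$$
F(G_0)\le\gamma\frac{(L-1)^2}L\le2\sum_{i,j}w_iw_j\big(e^{\theta_i\cdot\theta_j}-1-\theta_i\cdot\theta_j\big)\le2\|\Sigma_0\|_F^2=\frac{r\varepsilon^2}{512}.
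$$
By (24) and the monotonicity in (3), for all $t$,
$$
F_\nu(G_t)\le F_\nu(G_0)\le\frac{r\varepsilon^2}{512}-\frac{r\varepsilon^2}{256}+\varepsilon^{2.1}\le-\frac{r\varepsilon^2}{1000}. \tag{25}
$$

**The trajectory.** Lemma 8(i) gives $F_\nu(G_t)\ge-C\eta$ for $t\ge1$. So (3) and (25) give $\sum_tK_t\lesssim\eta$. Therefore
$$|\sqrt{w_{j,t}}-k^{-1/2}|\le\sum_{i<t}\sqrt{K_i}\lesssim\sqrt{t\eta}.$$
It follows that all weights are at least $1/(4k)$ for $t\le c/(k\eta)$. Up to a constant, this is the stated window.

Fix such a $t$. If $V_t\ge k\varepsilon$, there is nothing to prove. Otherwise $s_j\le4k^2\varepsilon\le\varepsilon^{4/5}$ for all $j$, so (24) applies to $G_t$. With (25), (E0) and $F\ge0$, it gives
$$
r\varepsilon^2/1000\le-F_\nu(G_t)\le C\varepsilon V_t+\varepsilon^{2.1}.
$$
Hence $V_t\gtrsim k\varepsilon$. ∎
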